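# A short proof for the Hou–Han–Lee–Hu–Li binary MDS array codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hou, Han, Lee, Hu and Li constructed two families of binary array codes. Their main result says that these codes are MDS when a prime parameter is large, and that their repair bandwidth is less than $(d+1)/d$ times the cut-set bound. We give one short, elementary proof for both families. The exact bandwidth is a sum of lengths of intervals. The MDS property holds because every relevant determinant has a unique term of lowest degree. The proof also fills a gap in the original argument and corrects one of its thresholds.

## 1. Previous work and what is new

A binary array code with $k+r$ columns of $L$ bits is *MDS* if any $k$ columns can be prescribed freely and determine the others. Repairing one column from $d$ others requires downloading at least $dL/(d-k+1)$ bits. This is the *cut-set bound* [3].

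Hou, Han, Lee, Hu and Li [1] constructed a code $\mathcal C_1$ for odd $r\ge3$ and a code $\mathcal C_2$ for even $r\ge4$, extending the case $r=3$ from [2]. Their main result consists of an MDS criterion [1, Theorem 7] and two exact bandwidth formulas [1, Theorems 11 and 12]. Theorem numbers refer to the arXiv version.

Other codes meet the cut-set bound exactly. Ye and Barg [4] gave such codes with short proofs (see also [9]), and binary constructions appear in [6, 7, 8]. Those results settle the existence of binary MDS codes with good repair, but they do not give the theorem about $\mathcal C_1$ and $\mathcal C_2$. The only earlier argument I know for that theorem is the one in [1].

The present proof differs from it as follows.

* **Repair.** One identity and one union of intervals replace two separate index computations of several pages each. We obtain the same exact formulas.
* **Algebra.** The ring isomorphisms, idempotents, explicit inverses and Chinese remainder arguments of [1] are not needed. One use of Bézout's identity suffices.
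* **Nonvanishing.** The proof of [1, Theorem 7] bounds the degrees of the relevant minors but does not show that they are nonzero. We prove this by an exchange argument, without expanding any particular minor.
* **Thresholds.** We drop the hypothesis $k\ge r$. For $\mathcal C_1$, our threshold is the printed one divided by $d-k$. For $\mathcal C_2$, the printed threshold is false (Section 5), and we prove a correct one.

We treat the general theorem. The sharper ranges of the prime for the special cases $r=3,4$ [1, Theorems 9, 10 and Table I] are separate results and are not reproved.

The codes and their repair schemes are those of [1]. Geometric exponents were used earlier for Reed–Solomon repair [5]. Isolating an extreme term of a determinant is a standard device, related to the increasing-difference condition for shift-XOR codes [10]. The matrices here do not satisfy that condition, and Lemmas 1 and 2 deal with its failure.

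## 2. The codes and the theorem

Fix integers $k\ge4$ and $\eta\ge2$ and an odd prime $p$. Put $d=k+\eta-1$. We describe both codes at once, using these parameters.

| code | $r$ | $m$ | $q$ | $N=m-q-2$ |
|---|---|---|---|---|
| $\mathcal C_1$ | $2\eta-1$ | $k$ | $0$ | $k-2$ |
| $\mathcal C_2$ | $2\eta$ | $k+r$ | $\eta$ | $d-1$ |

Set
$$\tau=\eta^N,\qquad L=(p-1)\tau,\qquad h(x)=1+x^\tau+\dots+x^{(p-1)\tau}.$$

**Columns.** Let $V$ be the space of functions $s:\mathbb Z/p\tau\mathbb Z\to\mathbb F_2$ that sum to zero on each residue class modulo $\tau$. A column is an element of $V$, and it stores the $L$ bits $s(0),\dots,s(L-1)$. Each class has $p-1$ stored bits, and its remaining bit is their sum. Hence:

$(*)$ If a union of classes modulo $\tau$ has density $\rho$, then reading $\rho L$ stored bits gives all values of $s$ on it.

Let $x$ act on $V$ by the shift $(xs)(\ell)=s(\ell-1)$. By definition, $h(x)$ acts as zero.

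**Checks.** Put $\alpha=q+1$ and $\beta=m-q$, and define
$$(a_1,a_2,\dots,a_\beta)=(b_m,b_{m-1},\dots,b_\alpha)=(1,\eta,\dots,\eta^N,0).$$
For $\mathcal C_1$, let every $c_i$ be $0$. For $\mathcal C_2$, let $c_\alpha=0$ and $c_i=(m-i)\tau$ for $i>\alpha$. The *checks* are the following linear forms in $s_1,\dots,s_m\in V$:
$$A_j=\sum_{i\le\beta}x^{ja_i}s_i\quad(0\le j<\eta),\qquad
B_j=\sum_{i\ge\alpha}x^{jb_i}s_i\quad(1\le j<\eta),\qquad
B_0=\sum_{i\ge\alpha}x^{c_i}s_i .$$

* The code $\mathcal C_1$ has information columns $s_1,\dots,s_m$ and parity columns $A_0,\dots,A_{\eta-1},B_{\eta-1},\dots,B_1$. Here $B_0=A_0$.
* The code $\mathcal C_2$ consists of all $(s_1,\dots,s_m)$ on which the $2\eta$ checks vanish.

These forms are the encoding matrix and the check matrix of [1, Section III], written out.

Finally, put
$$W=\tau\sum_{t=1}^{\eta-1}(\eta-t)\eta^{1-t},\qquad D_1=2W,\qquad D_2=2W+(d-1)\tau,$$
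where $\tau$ is that of the code in question.

**Theorem.** *Let $\nu\in\{1,2\}$.*

**(a)** *Let $1\le f\le m$ and $f^*=\min(f,m+1-f)$. Column $f$ of $\mathcal C_\nu$ can be repaired by reading exactly*
$$\frac L\eta\left(d+1-\eta^{1-f^*}\right)$$
*stored bits from $d$ other columns. This is less than $(d+1)/d$ times the cut-set bound $dL/\eta$.*

**(b)** *If every irreducible factor of $h$ over $\mathbb F_2$ has degree greater than $D_\nu$, then $\mathcal C_\nu$ is MDS. The hypothesis holds if $2$ is primitive modulo $p$ and $p>D_\nu+1$. It also holds for every prime $p>2^{D_\nu}$.*

Part (a) covers every information column of $\mathcal C_1$ and every column of $\mathcal C_2$. Substituting $L=(p-1)\eta^N$ gives the formulas of [1, Theorems 11 and 12].

## 3. Repair: proof of (a)

Suppose first that $f=f^*$, and put $g=\eta^{f-1}$. Since $k\ge4$, we have $f\le\lceil m/2\rceil\le N$. So $a_f=g$, and $\eta g$ divides $\tau$.

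Let $Y$ be the set of indices that lie in $[0,g)$ modulo $\eta g$. For $\ell\in Y$ and $0\le j<\eta$, use
$$s_f(\ell-jg)=A_j(\ell)+\sum_{i\le\beta,\ i\ne f}s_i(\ell-ja_i).$$
The translates $Y-jg$ cover all indices, so these equations recover $s_f$.

There are $d$ helpers. In $\mathcal C_1$ they are $k-1$ information columns and $\eta$ parity columns. In $\mathcal C_2$ we have $A_j=0$, and they are the $\beta-1=d$ columns in the sum.

A parity column $A_j$ is needed only on $Y$. So is a column $i>f$, because $\eta g$ divides $a_i$. A column $i<f$ is needed on the union of the translates $Y-ja_i$. Modulo $\eta g$, this union is the interval $[-(\eta-1)a_i,\ g)$, whose length is at most $\eta g$.

The lengths of the $d$ intervals therefore add up to
$$dg+(\eta-1)\sum_{i<f}\eta^{i-1}=dg+g-1 .$$
By $(*)$, we read $L(dg+g-1)/(\eta g)$ bits, as claimed.

If $f\ne f^*$, reverse the order of the columns and use the $B_j$. The only difference is that $B_0$ contains the shifts $c_i$. These are multiples of $\tau$, so they preserve $Y$. ∎

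## 4. The MDS property

We study all square minors of the $k\times r$ encoding matrix of $\mathcal C_1$, and all $r\times r$ minors of the check matrix of $\mathcal C_2$. Such a minor is given by a set $I\subseteq\{1,\dots,m\}$ of *positions* and equally many checks.

A *matching* assigns these checks bijectively to the positions in $I$, so that each position occurs in the check it holds. Position $i$ costs $ja_i$ if it holds $A_j$, costs $jb_i$ if it holds $B_j$ with $j\ge1$, and costs $c_i$ if it holds $B_0$. Over $\mathbb F_2$, the minor equals
$$\Delta(x)=\sum_{\text{matchings }\sigma}x^{\operatorname{cost}(\sigma)} .$$
We show that the cheapest matching is unique, so that $\Delta\ne0$.

A position is *on side $A$* or *on side $B$* according to its check. Its *scale* is then $a_i$ or $b_i$ respectively, and its *multiplier* is the subscript $j$ of its check. There are three kinds of positions.

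* **Outer positions.** Those with $i<\alpha$ must be on side $A$, and those with $i>\beta$ must be on side $B$. Each of these two groups has the scales $1,\eta,\dots,\eta^{q-1}$. In $\mathcal C_1$ both groups are empty.
* **The positions $\alpha$ and $\beta$.** Here $a_\alpha=b_\beta=\eta^q$ and $b_\alpha=a_\beta=0$.
* **Inner positions**, with $\alpha<i<\beta$. Here $a_i$ and $b_i$ are powers of $\eta$ divisible by $\eta^{q+1}$. As $i$ grows, $a_i$ increases and $b_i$ decreases.

Matchings always exist. This is clear for $\mathcal C_1$. In $\mathcal C_2$, each side has $\eta$ checks and at most $\eta$ positions are forced onto it.

**Lemma 1.** *For either code, take any set of checks other than $B_0$ and any set $I$ of positions that can be matched to them. Then the cheapest matching is unique.*

*Proof.* A cheapest matching obeys four rules. Each follows by exchanging the checks of two positions.

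1. *On each side, larger scales have smaller multipliers.* Otherwise an exchange saves $(j-j')(u-u')>0$, where $j>j'$ are the multipliers and $u>u'$ the scales.
2. *The inner positions on side $A$ precede those on side $B$.* Otherwise an exchange lowers the scale on both checks, and the multiplier on side $B$ is positive.
3. *We do not have both $\alpha$ on side $A$ and $\beta$ on side $B$.* An exchange would replace a positive cost by zero.
4. *If $\alpha$ holds $A_j$ and an inner position $i$ is on side $B$, then $j\ge1$ and $b_i\le a_i$.* An exchange replaces a cost of at least $b_i$ by $ja_i$. So $b_i\le ja_i<\eta a_i$, and $a_i,b_i$ are powers of $\eta$.

The number of positions on each side is fixed. By rules 1 and 2, a cheapest matching is therefore determined by the sides of those of $\alpha,\beta$ that lie in $I$. Suppose that $\sigma\ne\sigma'$ are both cheapest.

*Case 1: exactly one of $\alpha,\beta$ changes side.* Call it $\gamma$. Name the matchings so that $\gamma$ has scale $\eta^q$ in $\sigma$ and scale $0$ in $\sigma'$. Let $S$ be its side and $j$ its multiplier in $\sigma$.

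We have $j\ge1$. This is clear if $\gamma=\beta$. If $\gamma=\alpha$, some inner position must move from side $B$ to side $A$, and rule 4 applies.

By rule 3, the other of $\alpha,\beta$, if it lies in $I$, is on side $S$ in both matchings and costs nothing. The positions on side $S$ of scale less than $\eta^q$ are thus the same in both matchings. By rule 1 they keep their multipliers. The outer positions on the opposite side have total cost in $[0,\eta^q)$ in each matching. All inner costs are divisible by $\eta^{q+1}$. Hence
$$\operatorname{cost}(\sigma)-\operatorname{cost}(\sigma')\equiv j\eta^q+\varepsilon\pmod{\eta^{q+1}},\qquad|\varepsilon|<\eta^q .$$
But $0<j\eta^q+\varepsilon<\eta^{q+1}$, so the costs differ. This is a contradiction.

*Case 2: both change side.* By rule 3, we may assume that both are on side $A$ in $\sigma$ and both are on side $B$ in $\sigma'$. Then two inner positions $i<i'$ are on side $B$ in $\sigma$ and on side $A$ in $\sigma'$. Rule 4, applied to $\sigma$, gives $\eta b_{i'}\le b_i\le a_i$.

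In $\sigma'$, let $i,i',\beta$ hold $A_u,A_v,B_w$ respectively. Rule 1 gives $u>v$. Give these three checks to $\beta,i,i'$ instead. Their total cost becomes
$$va_i+wb_{i'}<(v+1)a_i\le ua_i ,$$
which is less than before. This contradicts the choice of $\sigma'$. ∎

Lemma 1 settles $\mathcal C_1$. For $\mathcal C_2$, it remains to remove $B_0$.

**Lemma 2.** *For an $r\times r$ minor of $\mathcal C_2$, all cheapest matchings give $B_0$ to the same position.*

*Proof.* List the positions that occur in $B_0$ in the following order.

| position | $m$ | $\alpha$ | $m-1$ | $m-2$ | $\cdots$ | $\alpha+1$ |
|---|---|---|---|---|---|---|
| $c$ | $0$ | $0$ | $\tau$ | $2\tau$ | $\cdots$ | $N\tau$ |
| $b$ | $1$ | $0$ | $\eta$ | $\eta^2$ | $\cdots$ | $\tau$ |

Let $i_0$ be the first member of $I$ in this list, and let $i$ hold $B_0$ in a cheapest matching. We show that $i=i_0$.

For $j\ge1$, exchanging $i$ with the holder $i'$ of $B_j$ changes the cost by
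$$(c_{i'}-c_i)+j(b_i-b_{i'}).$$
If $i=\alpha+1$, this is negative for $j=1$. So $i\ne\alpha+1$, and hence $jb_i<\tau$. The change is now negative whenever $i'$ precedes $i$ in the list, since then either $c_{i'}\le c_i-\tau$ or $(i',i)=(m,\alpha)$. Thus $i$ comes first in the list among the positions on side $B$.

Suppose that $i\ne i_0$. Then $i_0$ is on side $A$, so $i_0\ne m$ and therefore $m\notin I$. It follows that $c_i\ge c_{i_0}+\tau$. It also follows that at most $\eta-1$ of the $\eta$ positions on side $B$ are outer. Choose one, $i'$, that is not outer. Since $m\notin I$, the table gives $b_i\le b_{i'}$.

Give $B_0$ to $i_0$. If $i'\ne i$, give the old check of $i'$ to $i$. The cost of side $B$ falls by at least $\tau$. Move $i'$ to side $A$, and rearrange that side so that its largest scale holds $A_0$. The whole of side $A$ now costs at most
$$(\eta-1)(1+\eta+\dots+\eta^{N-1})=\tau-1.$$
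The total cost has fallen, a contradiction. ∎

**Proof of (b).** Every minor $\Delta$ under consideration has a unique cheapest matching. For $\mathcal C_1$ this is Lemma 1. For $\mathcal C_2$, delete $B_0$ and the position given by Lemma 2, and then apply Lemma 1. Hence $\Delta\ne0$.

On each side the multipliers are distinct, and the $t$-th largest scale is at most $\tau\eta^{1-t}$. By the rearrangement inequality, each side costs at most $W$, not counting $B_0$. In $\mathcal C_2$, the check $B_0$ adds at most $(d-1)\tau$. So $\deg\Delta\le D_\nu$, and $\Delta$ is coprime to $h$.

Write $u\Delta+vh=1$ in $\mathbb F_2[x]$, and let $M$ be the $t\times t$ submatrix with determinant $\Delta$. Since $h$ acts as zero, $u\cdot\operatorname{adj}M$ inverts $M$ on $V^t$. In $\mathcal C_1$, any $t$ missing information columns are therefore uniquely solvable from any $t$ parity columns and the other information columns. In $\mathcal C_2$, any $r$ columns are uniquely solvable from the other $k$. Both codes are MDS.

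Finally, if $\zeta$ is a root of $h$, then $\zeta^\tau$ has order $p$. If $\zeta$ has degree $e$ over $\mathbb F_2$, it follows that $p$ divides $2^e-1$. So $e>\log_2p$ always, and $e\ge p-1$ when $2$ is primitive modulo $p$. ∎

## 5. Comparison with the printed thresholds

This section is not used in the proof.

**The first code.** The threshold for $\mathcal C_1$ in [1, Theorem 7] simplifies to
$$2\left((\eta-1)\eta^{k-1}-\frac{\eta^{k-1}-\eta^{k-\eta}}{\eta-1}\right)=2(\eta W-W)=(\eta-1)D_1 .$$
So part (b) contains that assertion.

**The second code.** The same theorem asserts that $\mathcal C_2$ is MDS if $k\ge r$ and every irreducible factor of $h$ has degree greater than
$$(\eta-1)\eta^{d-1}-\eta^{d-\eta}-\frac{\eta^{d-1}-\eta^{d-\eta+1}}{\eta-1}.$$
Take $k=r=4$ and $p=29$, so that $\eta=2$, $d=5$ and $\tau=16$. The displayed number is $8$. Since $2$ is primitive modulo $29$, every irreducible factor of $h$ has degree at least $28$. The printed hypothesis therefore holds.

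On columns $1,2,6,8$, the checks $A_0,A_1,B_1,B_0$ have the matrix
$$\begin{pmatrix}1&1&1&0\\ x&x^2&1&0\\ 0&0&x^4&x\\ 0&0&x^{32}&1\end{pmatrix}.$$
Let $s$ have period $29$, with exactly two ones in each period. Then $s\in V$ and $x^{29}s=s$. Set
$$(s_1,s_2,s_6,s_8)=\big((1+x)s,\ s,\ xs,\ x^4s\big),$$
and set the other four columns to zero. This is a nonzero codeword that vanishes on $k$ columns, so the code is not MDS. The computer search in [1, Table I] also excludes this prime.

The second threshold must therefore be changed, and $D_2$ is a valid replacement for all $k\ge4$ and all even $r\ge4$.
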